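\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\newcommand{\reg}{\mathrm{reg}}

\title{The kinetic limit of the universal Lindblad equation: Boltzmann transport and regeneration of in-QGP quarkonia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Boltzmann equations for quarkonium in the quark--gluon plasma (QGP) were recently extracted from the universal Lindblad equation (ULE) of non-relativistic QCD by a series of semiclassical approximations. In this work, we replace these approximations by a limit theorem. For screened potentials and a medium with integrable correlations, we let the damping strength $\eps$ go to zero on times of order $1/\eps$. We keep recoil, the distortion of the scattering states and all orders in the dipole size. We first prove that the ULE converges to coupled Boltzmann equations for bound singlets, unbound singlets and octets. These equations conserve probability and obey detailed balance. Their octet collision term differs from the one proposed earlier, which does not conserve probability. We then prove that an uncorrelated pair recombines with a probability of order $\eps^3$, whose coefficient is given by the Boltzmann gain term. Finally, we show that a pair created at a common point regenerates already at order $\eps$, and we compute the coefficient. It contains all orders of the gradient expansion. The same analysis gives an error bound of order $\eps$ for the bound-state populations, which is optimal and holds for every initial state.}

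\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

The yields of heavy quarkonia in heavy-ion collisions result from the dissociation and regeneration of bound states in the quark--gluon plasma (QGP). The theory of open quantum systems describes both processes through a master equation for the heavy quark--antiquark pair; see Refs.~\cite{Akamatsu,YaoReview,ABE} for reviews. Recent work has removed the usual expansion in the ratio of the binding energy to the temperature~\cite{General,AllOrders}. In particular, Ref.~\cite{General} adapted the universal Lindblad equation (ULE) of Nathan and Rudner~\cite{NR} to non-relativistic QCD (NRQCD). The resulting equation is completely positive and involves no expansion in the size of the pair.

Much of the phenomenology relies instead on Boltzmann equations, so it matters when and in which form they follow from the quantum dynamics. Yao and Mehen obtained them in the dipole approximation, together with a first gradient correction~\cite{YM1,YM2}. Recoil and spin were recently included in the same approximation~\cite{Spin}. The unbound quarks have been described by Langevin or Boltzmann equations coupled to the bound states~\cite{BE1,BE2,Akamatsu,Coupled}. The work closest to ours is that of Daddi Hammou and Gossiaux~\cite{DG}, who derived singlet--octet Boltzmann equations from the NRQCD ULE beyond the dipole approximation.

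That derivation discards coherences, neglects recoil and truncates a gradient expansion, without an estimate of the errors. The octet equation it produces has collisions only at zero separation, and it does not conserve probability (see Sec.~\ref{sec:comparison}). To our knowledge, none of the quarkonium Boltzmann equations cited above has been shown to be a limit of the underlying master equation.

In the present work, we prove such a limit. We multiply the medium correlator by a parameter $\eps$ and follow the ULE on times and distances of order $1/\eps$. The dynamics then separates into three orders.
\begin{itemize}
\item At order $\eps^0$, the bound states dissociate, and the unbound quarks scatter independently while changing the color of the pair (Theorem~\ref{th:1}).
\item At order $\eps^3$, a quark and an antiquark of independent origin recombine, at the rate given by the Boltzmann gain term (Theorem~\ref{th:2}).
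\item At order $\eps$, a pair that was created together, or has just dissociated, is captured before it separates. This process has a different kernel, which we compute (Theorem~\ref{th:3}).
\end{itemize}
No secular, dipole or gradient approximation is made, and the ratio of the temperature to the binding energy is arbitrary.

Weak-coupling limits have a long history. Davies treated systems with a discrete spectrum~\cite{Davies}, while Refs.~\cite{Spohn,Erdos,DRS} treat a single moving particle, starting from a Hamiltonian. Here we start from the ULE, and the difficulty is the exchange between bound and scattering states of two colored particles. Our tools are standard: quantum trajectories~\cite{DCM}, Cook's method and wave operators~\cite{RS}, and Kato smoothing~\cite{Kato}.

The rest of the paper proceeds as follows. Section~\ref{sec:ULE} recalls the ULE and states our assumptions. In Sec.~\ref{sec:boltz}, we derive the Boltzmann equations and compare them with earlier ones. Section~\ref{sec:quantum} treats the quantum correction due to correlated regeneration, and Sec.~\ref{sec:concl} concludes. The technical estimates are proved in two appendices.

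\section{NRQCD universal Lindblad equation}
\label{sec:ULE}

In this section, we write the ULE of Refs.~\cite{General,DG} without tracing out the center of mass. The quark and the antiquark have mass $M$, positions $\bx_{1,2}$ and momenta $\bp_{1,2}$. We set $\bR=(\bx_1+\bx_2)/2$, $\br=\bx_1-\bx_2$, $\bP=\bp_1+\bp_2$ and $\bp=(\bp_1-\bp_2)/2$, and we denote the eigenvalues of $\bp$ by $\bk$. The Hamiltonian of the pair is
\begin{equation}
H=H_0+V=\frac{\bP^2}{4M}+h,\qquad h=\frac{\bp^2}{M}+V,\qquad V=V_s(r)\Pi_s+V_o(r)\Pi_o .
\end{equation}
The color projectors $\Pi_s$ and $\Pi_o$ have ranks $d_s=1$ and $d_o=N_c^2-1$. We write $h_s$ and $h_o$ for the two blocks of $h$. The medium couples to the color density
\begin{equation}
n_\alpha=e^{i\bq\cdot\bx_1}t_1^a+e^{i\bq\cdot\bx_2}t_2^a,\qquad \alpha=(\bq,a),
\end{equation}
with $t_1^a=t^a\otimes1$ and $t_2^a=-1\otimes t^{a*}$. We use the abbreviations $\int_{\bq}=\int d^3q/(2\pi)^3$ for momenta, $\int_{\bX}=\int d^3X$ for positions, and $\int_\alpha=\sum_a\int_{\bq}$.

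Let $\eps\,\Delta^>(\omega,\bq)\geq0$ be the correlator of the isotropic medium, where $\omega$ is the energy lost by the pair. The jump correlator $g$ is defined by $\sqrt{\Delta^>(\omega,\bq)}=\int dt\,e^{i\omega t}g(t,\bq)$. With $n_\alpha(v)=e^{iHv}n_\alpha e^{-iHv}$, we introduce
\begin{equation}
L_\alpha=\int dv\,g(-v,\bq)\,n_\alpha(v),\qquad
G=\int_\alpha\int_{v>v'}dv\,dv'\,g(v,\bq)\,g(-v',\bq)\,n_\alpha(v)^\dagger n_\alpha(v').
\label{LG}
\end{equation}
One has $G=\frac12\int_\alpha L_\alpha^\dagger L_\alpha+i\Lambda$, where $\Lambda$ is the Lamb shift. In the slow time $\tau=\eps t$, the ULE reads
\begin{equation}
\frac{d\rho}{d\tau}=-\frac{i}{\eps}[H,\rho]+\mathcal D\rho,\qquad
\mathcal D\rho=\mathcal J\rho-G\rho-\rho G^\dagger,\qquad
\mathcal J\rho=\int_\alpha L_\alpha\rho L_\alpha^\dagger .
\label{ULE}
\end{equation}
The potentials are held fixed as $\eps\to0$. Physically, the collision rates are then small compared with the level spacings and with the inverse correlation time of the medium.

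We make two assumptions throughout.
\begin{itemize}
\item[(A)] The potentials are screened, $|V_{s,o}(r)|\le Ce^{-mr}/r$ with $m>0$. Moreover $V_o\geq0$, and zero is not an eigenvalue of $h_s$.
\item[(B)] The function $\bar g(\bq)=\int dt\,|g(t,\bq)|$ satisfies $\bar\Gamma\equiv4d_o\int_{\bq}\bar g(\bq)^2<\infty$.
\end{itemize}
Assumption (B) gives $\int_\alpha\|L_\alpha\|^2\le\bar\Gamma$ and $\|G\|\le\bar\Gamma$.\footnote{An example is $\Delta^>\propto[q(q^2+m_D^2)^2]^{-1}\,\beta\omega\,(1-e^{-\beta\omega})^{-1}e^{-\omega^2/\omega_c^2}$. Undamped modes of the medium, which give delta functions in $\omega$, are excluded.} The operator $G$ commutes with $\bP$ and with color rotations, and hence with $\Pi_{s,o}$.

Under (A), the following spectral facts are standard~\cite[Chs.~XI, XIII]{RS}. The operator $h_o$ has no eigenvalue. The operator $h_s$ has finitely many eigenvalues $E_n$, all negative and of finite multiplicity, with exponentially decaying eigenfunctions. We call $\Pi_n$ the corresponding projectors and set $\Pi_b=\sum_n\Pi_n$. The wave operators
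\begin{equation}
\Omega_{\rout/\rin}=\operatorname*{s-lim}_{t\to\pm\infty}e^{iHt}e^{-iH_0t}
\end{equation}
exist, are isometric, and satisfy $H\Omega=\Omega H_0$ and $\Omega\Omega^\dagger=1-\Pi_b$.

Finally, let $U(\tau)=e^{-\tau(iH/\eps+G)}$ be the evolution between jumps, which is a contraction. Iterating Eq.~\eqref{ULE} in $\mathcal J$ gives the trajectory expansion
\begin{equation}
\rho(\tau)=\sum_{\ell\geq0}\int_{0<\tau_1<\dots<\tau_\ell<\tau}\int_{\alpha_1\dots\alpha_\ell}K\rho_0K^\dagger,\qquad
K=U(\tau-\tau_\ell)L_{\alpha_\ell}\cdots L_{\alpha_1}U(\tau_1).
\label{traj}
\end{equation}
The sum and integrals of $\prod_i\|L_{\alpha_i}\|^2$ are bounded by $e^{\bar\Gamma\tau}$. By dominated convergence, the limit $\eps\to0$ may therefore be taken one trajectory at a time.

\section{Boltzmann equations}
\label{sec:boltz}

In this section, we first write down the kinetic equations. We then prove that they are the limit of Eq.~\eqref{ULE}, and compare them with previous results.

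\subsection{The kinetic equations}

We use the macroscopic positions $\bX=\eps\bR$ and $\bY=\eps\br$. A bound level is described by a positive matrix $F_n(\tau,\bX,\bP)$ on the eigenspace of $E_n$. Unbound pairs are described by the distributions per color state $f_c(\tau,\bX,\bY,\bP,\bk)$, with $c=s,o$. The relevant energies are
\begin{equation}
\cE_n(\bP)=\frac{P^2}{4M}+E_n,\qquad \cE(\bP,\bk)=\frac{P^2}{4M}+\frac{k^2}{M},\qquad
\omega_n(\bP,\bk,\bq)=\cE_n(\bP)-\cE(\bP+\bq,\bk).
\end{equation}

Transitions between bound states and octets involve the vectors
\begin{equation}
A_n^{\rout/\rin}(\bk,\bq)=\Pi_n\,S_{\bq}\,|\bk,\rout/\rin\rangle,\qquad S_{\bq}=2\sin\frac{\bq\cdot\br}{2},
\end{equation}
where $|\bk,\rout/\rin\rangle$ are the scattering states of $h_o$. Indeed, $n_\alpha|s\rangle=ie^{i\bq\cdot\bR}S_{\bq}|a\rangle/\sqrt{2N_c}$. The relation $H\Omega=\Omega H_0$ then gives, for $\psi=\Pi_n\psi$ and for either wave operator,
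\begin{equation}
(\Omega^\dagger L_\alpha\psi)(\bP+\bq,\bk)=\frac{i}{\sqrt{2N_c}}\sqrt{\Delta^>(\omega_n,\bq)}\;A_n(\bk,\bq)^\dagger\psi(\bP)\,|a\rangle .
\label{vertex}
\end{equation}
In the same way, $G_n=\Pi_nG\Pi_n$ is multiplication by the matrix
\begin{equation}
G_n(\bP)=C_F\int_{\bq\bk}A_nA_n^\dagger\int_0^\infty dt\,e^{i\omega_nt}\Delta^>(t,\bq),\qquad
\Gamma_n\equiv G_n+G_n^\dagger=C_F\int_{\bq\bk}\Delta^>(\omega_n,\bq)A_nA_n^\dagger .
\label{Gn}
\end{equation}
Here $\Delta^>(t,\bq)=\int\frac{d\omega}{2\pi}e^{-i\omega t}\Delta^>(\omega,\bq)$, and the in and out amplitudes give the same result.

For the unbound pairs we need the single-quark rates
\begin{equation}
w(\bp,\bq)=\Delta^>\Big(\frac{\bp^2-(\bp+\bq)^2}{2M},\bq\Big),\qquad
\Gamma_{12}=C_F\int_{\bq}\big[w(\bp_1,\bq)+w(\bp_2,\bq)\big],
\end{equation}
with $\bp_{1,2}=\bP/2\pm\bk$, and the gain integral
\begin{equation}
I[f]=\int_{\bq}\big[w(\bp_1-\bq,\bq)f(\bp_1-\bq,\bp_2)+w(\bp_2-\bq,\bq)f(\bp_1,\bp_2-\bq)\big].
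\end{equation}
With $D=\partial_\tau+\frac{\bP}{2M}\cdot\nabla_{\bX}+\frac{2\bk}{M}\cdot\nabla_{\bY}$, the Boltzmann equations are
\begin{align}
\Big[\partial_\tau+\frac{\bP}{2M}\cdot\nabla_{\bX}\Big]F_n&=-G_nF_n-F_nG_n^\dagger+\eps^3\,\mathcal R_n,\label{Bb}\\
(D+\Gamma_{12})f_s&=C_F\,I[f_o],\label{Bs}\\
(D+\Gamma_{12})f_o&=\frac{1}{2N_c}I[f_s]+\frac{N_c^2-2}{2N_c}I[f_o]+\delta(\bY)\,\mathcal Q .\label{Bo}
\end{align}
The dissociation source and the recombination term are
\begin{align}
\mathcal Q(\bX,\bP,\bk)&=\frac{1}{2N_c}\sum_n\int_{\bq}\Delta^>\big(\omega_n(\bP-\bq,\bk,\bq),\bq\big)\,A_n^{\rout\dagger}F_n(\bX,\bP-\bq)A_n^{\rout},\label{Q}\\
\mathcal R_n(\bX,\bP)&=C_F\int_{\bq\bk}\Delta^>\big(-\omega_n(\bP,\bk,\bq),\bq\big)\,A_n^{\rin}A_n^{\rin\dagger}\,f_o(\bX,\bzero,\bP+\bq,\bk).\label{R}
\end{align}
The color coefficients come from the identities
\begin{equation}
\sum_at_j^a\Pi_st_j^a=\frac{\Pi_o}{2N_c},\qquad
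\sum_at_j^a\Pi_ot_j^a=C_F\Pi_s+\frac{N_c^2-2}{2N_c}\Pi_o .
\label{color}
\end{equation}
The first follows from $t_1^a|s\rangle=-t_2^a|s\rangle=|a\rangle/\sqrt{2N_c}$, and the second from $\sum_at_j^at_j^a=C_F$.

At leading order $\mathcal R_n$ is absent. All remaining collision terms are bounded operators on finite measures. The system then has a unique mild solution, which is positive and is given by the convergent series in the number of collisions.

\subsection{From the ULE to the Boltzmann equations}

We prepare the pair in an arbitrary normalized state $\phi$, independent of $\eps$, and displace it by macroscopic distances:
\begin{equation}
\rho_0=\int\nu(d\bX,d\bY)\,|\phi_{\bX\bY}\rangle\langle\phi_{\bX\bY}|,\qquad
\phi_{\bX\bY}=e^{-i(\bX\cdot\bP+\bY\cdot\bp)/\eps}\phi .
\label{rho0}
\end{equation}
Here $\nu$ is any probability measure, and mixtures over $\phi$ follow by linearity. We split $\nu=\nu_0(d\bX)\delta(\bY)+\nu_1$, where $\nu_1$ gives no weight to $\bY=\bzero$. The first part describes quarks created together, and the second describes quarks of different origin. The associated kinetic data are
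\begin{equation}
\begin{split}
F_n(0)&=\nu_0\,(\Pi_n\phi)(\bP)\,(\Pi_n\phi)(\bP)^\dagger,\\
d_cf_c(0)&=\nu_0\,\delta(\bY)\,\big|(\Pi_c\Omega_\rout^\dagger\phi)(\bP,\bk)\big|^2+\nu_1\big|(\Pi_c\phi)(\bP,\bk)\big|^2 .
\end{split}
\label{data}
\end{equation}
We probe the state with the observables
\begin{equation}
\cO_n=b(\bP)\,u(\eps\bR)\,b(\bP)^\dagger,\qquad
\cO_c=(1-\Pi_b)\,\Pi_c\,b(\bP,\bp)\,u(\eps\bR,\eps\br)\,b(\bP,\bp)^*\,(1-\Pi_b).
\label{obs}
\end{equation}
The function $u$ is bounded and continuous, and $b$ is bounded. In $\cO_n$, $b$ takes its values in the eigenspace of $E_n$; in $\cO_c$ it is a scalar. These observables determine $F_n$ and $f_c$ completely.

\begin{theorem}\label{th:1}
Let $(F_n,f_s,f_o)$ solve Eqs.~\eqref{Bb}--\eqref{Bo} without the term $\eps^3\mathcal R_n$, with the data \eqref{data}. Then, for every $\tau>0$,
\begin{equation}
\lim_{\eps\to0}\Tr[\cO_n\rho(\tau)]=\int_{\bX\bP}u\;b^\dagger F_n(\tau)\,b,\qquad
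\lim_{\eps\to0}\Tr[\cO_c\rho(\tau)]=d_c\int_{\bX\bY\bP\bk}u\,|b|^2f_c(\tau).
\end{equation}
\end{theorem}

The proof rests on a family of wave packets that is preserved by the trajectories. We call a \emph{phase} a real polynomial of the form
\begin{equation}
\Phi(\bP,\bk)=s'\frac{P^2}{4M}+s\frac{k^2}{M}+\bX\cdot\bP+\bY\cdot\bk+\text{const},
\label{phase}
\end{equation}
and we set $W[\Phi]=e^{-i\Phi(\bP,\bp)/\eps}$. A phase is \emph{separated} if $s>0$, or if $s=0$ and $\bY\neq\bzero$. We write $\psi\simeq\psi'$ when $\|\psi-\psi'\|\to0$ as $\eps\to0$.

A kick on particle $j$ alone is described by
\begin{equation}
L_{\alpha j}=t_j^a\,e^{i\bq\cdot\bx_j}\sqrt{w(\bp_j,\bq)},\qquad \Phi_j=\Phi\big|_{\bp_j\to\bp_j-\bq}.
\end{equation}
The phase $\Phi_j$ has the same $s$ as $\Phi$, while $\bY$ becomes $\bY-\eta s\bq/M$, with $\eta=+1$ for $j=1$ and $\eta=-1$ for $j=2$. We also define $G_\infty$ as the part of $G$, evaluated with $V=0$, in which both densities refer to the same particle. It is a complex scalar function of the momenta, with $2\,\mathrm{Re}\,G_\infty=\Gamma_{12}$.

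\begin{lemma}\label{lem:1}
Let $\phi$ and $\phi'$ be independent of $\eps$, and let $\tau>0$.
\begin{itemize}
\item[(i)] For bounded continuous $u$, the matrix element $\langle W[\Phi']\phi',u(\eps\bR,\eps\br)W[\Phi]\phi\rangle$ tends to zero if $\Phi-\Phi'$ is not constant. It tends to $\int_{\bP\bk}u(\nabla\Phi)\,\phi'^\dagger\phi$ if $\Phi'=\Phi$.
\item[(ii)] If $\Phi$ is separated, then $\Pi_bW[\Phi]\phi\simeq0$ and
\begin{equation}
U(\tau)W[\Phi]\phi\simeq W[\Phi+\tau\cE]\,e^{-\tau G_\infty}\phi .
\label{flight}
\end{equation}
If $\Phi$ depends on $\bP$ only, Eq.~\eqref{flight} holds with $\Omega_\rout\phi$ in place of $\phi$ on the left.
\item[(iii)] If $s>0$, then $L_\alpha W[\Phi]\phi\simeq\sum_jW[\Phi_j]L_{\alpha j}\phi$ and $GW[\Phi]\phi\simeq W[\Phi]G_\infty\phi$.
\item[(iv)] Let $U_n(\tau)=W[\tau\cE_n]e^{-\tau G_n}\Pi_n$, and let $\delta_n$ be the distance from $E_n$ to the rest of the spectrum of $h$. Then
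\begin{equation}
\|U(\tau)\Pi_n-U_n(\tau)\|,\ \ \|\Pi_nU(\tau)-U_n(\tau)\|\ \le\ 2\eps\,\bar\Gamma(1+\bar\Gamma\tau)/\delta_n .
\label{boundU}
\end{equation}
\end{itemize}
Statements (ii) and (iii) also hold for the adjoints of $U$, $L_\alpha$, $L_{\alpha j}$, $G$ and $G_\infty$. In that case the signs of $s$, of $\tau\cE$ and of the shift in $\Phi_j$ are reversed, and $\Omega_\rin$ replaces $\Omega_\rout$.
\end{lemma}

The lemma is proved in Appendix~\ref{app:A}.

\begin{proof}[Proof of Theorem~\ref{th:1}]
We fix $\bX$, $\bY$ and a trajectory in Eq.~\eqref{traj}. If $\bY\neq\bzero$, we put $\phi^u=\phi$. If $\bY=\bzero$, we decompose $\phi=\Omega_\rout\phi^u+\sum_n\Pi_n\phi$, with $\phi^u=\Omega_\rout^\dagger\phi$.

Consider first the unbound part. Applying (ii) and (iii) in turn shows that $K$ maps it to $\sum_{\bj}W[\Phi_{\bj}]\phi_{\bj}$, up to a vanishing error. The sequence $\bj=(j_1,\dots,j_\ell)$ records which particle was kicked, and
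\begin{equation}
\phi_{\bj}=e^{-(\tau-\tau_\ell)G_\infty}L_{\alpha_\ell j_\ell}\cdots L_{\alpha_1j_1}e^{-\tau_1G_\infty}\phi^u .
\end{equation}
The phase $\Phi_{\bj}$ has $s=\tau$, and its coefficient of $\bk$ is $\bY-\sum_i\eta_i\tau_i\bq_i/M$.

Consider next the part $\Pi_n\phi$. By (iv), it evolves with $U_n$ until the first jump. For any function of $\bP$ alone, one has exactly $L_\alpha W[\Phi(\bP)]=W[\Phi(\bP-\bq)]L_\alpha$. The vector $L_{\alpha_1}e^{-\tau_1G_n}\Pi_n\phi$ is an octet, so it lies in the range of $\Omega_\rout$. For $\ell\geq1$, (ii) and (iii) thus give $\sum_{\bj}W[\Phi_{n\bj}]\phi_{n\bj}$, where now $\bj=(j_2,\dots,j_\ell)$ and
\begin{equation}
\phi_{n\bj}=e^{-(\tau-\tau_\ell)G_\infty}L_{\alpha_\ell j_\ell}\cdots L_{\alpha_2j_2}\,e^{-(\tau_2-\tau_1)G_\infty}\,\Omega_\rout^\dagger L_{\alpha_1}e^{-\tau_1G_n}\Pi_n\phi .
\end{equation}
The phase $\Phi_{n\bj}$ has $s=\tau-\tau_1$, and its coefficient of $\bk$ is $-\sum_{i\geq2}\eta_i(\tau_i-\tau_1)\bq_i/M$. It depends on $n$ only through the constant $\tau_1E_n$.

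All these packets are separated, so $\Pi_b$ annihilates them in the limit. Only the term $U_n(\tau)\phi_{\bX\bzero}$ with $\ell=0$ contributes to $\cO_n$, and this term does not contribute to $\cO_c$. Applying (i) to it gives the solution of Eq.~\eqref{Bb}.

In the expectation value of $\cO_c$ there are three kinds of interference terms.
\begin{enumerate}
\item Packets of bound and of unbound origin have different $s$. Their interference vanishes by (i).
\item Packets with different $\bj$ have different coefficients of $\bk$ for almost all momentum transfers. Their interference also vanishes by (i).
\item Packets with the same $\bj$ and $n\neq n'$ give $e^{i\tau_1(E_{n'}-E_n)/\eps}$ times a bounded factor, which converges by (i). The integral over $\tau_1$ vanishes by the Riemann--Lebesgue lemma.
\end{enumerate}

Each diagonal term tends to $\int_{\bP\bk}u(\nabla\Phi)|b|^2|\Pi_c\phi_{\bj}|^2$, or to the same expression with $\phi_{n\bj}$. During a flight, $\nabla\Phi$ increases by the velocity $\nabla\cE$ (or $\nabla\cE_n$) times the duration. At a jump, the shift of $\Phi$ compensates that of the momentum, so that $\nabla\Phi$ is unchanged. Hence $\nabla\Phi$ is the end point of the classical path with the given kicks, and a dissociated pair starts from $\bY=\bzero$.

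It remains to read off the weights. A flight of duration $\tau'$ gives $e^{-\tau'\Gamma_{12}}$. A kick gives $w(\bp_j,\bq)$ times the color factors \eqref{color}. By Eq.~\eqref{vertex}, a dissociation gives the kernel \eqref{Q}. The sum over trajectories is therefore, term by term, the collision series that solves Eqs.~\eqref{Bs} and \eqref{Bo}.
\end{proof}

\subsection{Recombination of uncorrelated pairs}

The gain term $\eps^3\mathcal R_n$ lies far below the accuracy of Theorem~\ref{th:1}. We can nevertheless isolate it by running the trajectories backward from the observable.

\begin{theorem}\label{th:2}
Let $\nu$ have a bounded continuous density, and let $\phi(\bP,\bk)$ be bounded. In $\cO_n$, let $u$ be also integrable and $b$ square integrable. Then, for every $\tau>0$,
\begin{equation}
\lim_{\eps\to0}\eps^{-3}\,\Tr[\cO_n\rho(\tau)]=\int_{\bX\bP}u\;b^\dagger\tilde F_n(\tau)\,b .
\end{equation}
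Here $F_n=\eps^3\tilde F_n$ solves the full equation \eqref{Bb}, with $f_o$ taken from Theorem~\ref{th:1} and
\begin{equation}
\tilde F_n(0,\bX,\bP)=\int_{\bk}\Pi_n|\bk\rangle\langle\bk|\Pi_n\;f_s(0,\bX,\bzero,\bP,\bk).
\label{coal}
\end{equation}
\end{theorem}

\begin{proof}
Here $\nu_0=0$, so $\mathcal Q=0$. Since $w\le\bar g^2$, the collision series for $f_c$ converges in the supremum norm. Its sum is continuous in the positions, and $\mathcal R_n$ is well defined.

The vector $\phi_{\bX\bY}$ is obtained by applying the operator $\phi(\bP,\bp)$ to the position eigenstate at $(\bX,\bY)/\eps$. The same remark applies to $b_{\bX}=e^{-i\bX\cdot\bP/\eps}b$. This gives the exact identities
\begin{equation}
\rho_0=\eps^6B,\quad B=\phi(\bP,\bp)\,\nu(\eps\bR,\eps\br)\,\phi(\bP,\bp)^\dagger,\qquad
\cO_n=\eps^{-3}\int_{\bX}u(\bX)\,|b_{\bX}\rangle\langle b_{\bX}| .
\end{equation}
The state and the observable have thus exchanged roles, and
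\begin{equation}
\eps^{-3}\,\Tr[\cO_n\rho(\tau)]=\int_{\bX}u(\bX)\sum_\ell\int_{\tau_1\dots\tau_\ell}\int_{\alpha_1\dots\alpha_\ell}\langle K^\dagger b_{\bX},B\,K^\dagger b_{\bX}\rangle .
\end{equation}
Since $\|B\|\le\|\nu\|_\infty\|\phi\|_\infty^2$, dominated convergence applies again.

For $\ell=0$, Eq.~\eqref{boundU} gives $K^\dagger b_{\bX}\simeq W[\bX\cdot\bP-\tau\cE_n]e^{-\tau G_n^\dagger}b$. By Lemma~\ref{lem:1}(i), this term tends to $\int_{\bP}b^\dagger e^{-\tau G_n}\tilde F_n(0,\bX-\tau\bP/2M,\bP)e^{-\tau G_n^\dagger}b$.

For $\ell\geq1$, we apply the adjoint form of the lemma to $K^\dagger$, exactly as for the part $\Pi_n\phi$ above. The first operator met after the bound evolution is $\Omega_\rin^\dagger L_{\alpha_\ell}^\dagger$. Up to a sign, it is given by Eq.~\eqref{vertex} with $A_n^\rin$ and with $\omega_n\to-\omega_n$, after renaming $\bq\to-\bq$. Different sequences of kicked particles do not interfere, for the same reason as before.

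In a diagonal term, $\nu$ is evaluated at the starting point of a classical path that reaches $\bY=\bzero$ at the time $\tau_\ell$. Each earlier kick carries the weight $w(\bp_j-\bq,\bq)$ and the color map \eqref{color}. After the sum over color indices, the backward packet is color invariant, so $\phi$ enters only through $|\Pi_c\phi|^2$. Summing over the first $\ell-1$ jumps therefore gives the collision series for $f_o(\tau_\ell)$ at $\bY=\bzero$. The last jump supplies the kernel \eqref{R}, with the color factor $d_o/2N_c=C_F$. With $\tau'=\tau-\tau_\ell$, the terms $\ell\geq1$ add up to
\begin{equation}
\int_{\bX\bP}u\int_0^\tau d\tau'\;b^\dagger e^{-\tau'G_n}\,\mathcal R_n\Big(\tau-\tau',\bX-\frac{\tau'\bP}{2M},\bP\Big)\,e^{-\tau'G_n^\dagger}b .
\end{equation}
Together with the term $\ell=0$, this is Duhamel's formula for Eq.~\eqref{Bb}.
\end{proof}

By linearity and Theorem~\ref{th:1}, one may add to $\rho_0$ any bound component of weight $\eps^3$. The singlet equation then holds with arbitrary such initial data, and its gain and loss terms are of the same order.

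\subsection{Equilibrium and the small-dipole limit}

The color sum $f=f_s+d_of_o$ obeys
\begin{equation}
(D+\Gamma_{12})f=C_FI[f]+d_o\,\delta(\bY)\,\mathcal Q .
\end{equation}
Apart from the source, this is the Boltzmann equation of two independent heavy quarks. The integral of $C_FI[f]$ equals that of $\Gamma_{12}f$. By Eq.~\eqref{Gn}, the integral of $d_o\mathcal Q$ equals that of $\sum_n\mathrm{tr}\,\Gamma_nF_n$. The total probability is thus conserved by the system of Theorem~\ref{th:1}.

In a thermal medium, $\Delta^>(-\omega,\bq)=e^{-\beta\omega}\Delta^>(\omega,\bq)$. It follows that
\begin{equation}
w(\bp,\bq)\,e^{-\beta\bp^2/2M}=w(\bp+\bq,-\bq)\,e^{-\beta(\bp+\bq)^2/2M}.
\end{equation}
The color weights for $s\to o$ and $o\to s$ are $C_F$ and $1/2N_c$, and their ratio is $d_o/d_s$. The collisions therefore form a Markov process that is reversible with respect to $d_ce^{-\beta\cE}$. When $\mathcal Q=0$, the free energy $\sum_cd_c\int f_c(\ln f_c+\beta\cE)$ cannot increase. Furthermore, $f_o=Ce^{-\beta\cE}$ gives $\mathcal R_n=Ce^{-\beta\cE_n}\Gamma_n$. Hence
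\begin{equation}
f_s=f_o=Ce^{-\beta\cE},\qquad \tilde F_n=Ce^{-\beta\cE_n}\Pi_n
\end{equation}
is a stationary solution of the system of Theorem~\ref{th:2}, in accordance with the Saha relation.

The small-dipole limit is the replacement $S_{\bq}\to\bq\cdot\br$ in $A_n$. If recoil is also dropped from $\omega_n$, then $\Gamma_n$ and $\mathcal R_n$ take the dipole form of Refs.~\cite{YM1,DG}. No such expansion is available for $I[f]$, because the collisions it describes occur at separations of order $1/\eps$.

\subsection{Comparison with previous works}
\label{sec:comparison}

For a nondegenerate level, and without recoil, Eq.~\eqref{Bb} reduces to the singlet equation (5.17) of Ref.~\cite{DG}. Theorem~\ref{th:2} thus establishes that equation for uncorrelated pairs, provided the octet states in the gain term are the incoming ones. For a degenerate level, the matrix structure and the Lamb shift in $G_n$ survive the limit.

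The octet equations disagree. In Eq.~(5.18) of Ref.~\cite{DG}, the octet--octet terms are
\begin{equation}
\delta(\br)\,f_o(\br=\bzero,\bk)\int_{\bq\bk'}\Delta^>(\omega,\bq)\big(1-e^{-\beta\omega}\big)
\Big[\frac{N_c^2-4}{4N_c}|\langle\bk|S_{\bq}|\bk'\rangle|^2+\frac{N_c}{4}|\langle\bk|C_{\bq}|\bk'\rangle|^2\Big],
\label{DGterm}
\end{equation}
where $\omega=(k'^2-k^2)/M$ and $C_{\bq}=2\cos(\bq\cdot\br/2)$. The gain and the loss both contain $f_o$ at the same momentum, so they do not cancel upon integration over $\bk$. At $\bk=\bzero$, for instance, the integrand is non-negative, and the term creates probability. It also vanishes for $\br\neq\bzero$, so that separated quarks would never scatter.

Theorem~\ref{th:1} shows instead that an unbound pair collides at the rate $\Gamma_{12}$ at every macroscopic separation. A collision turns an octet into an unbound singlet with probability $1/(N_c^2-1)$, so that $f_s$ is needed to close the system. We confirm the observation of Ref.~\cite{DG} that octet--octet collisions must be kept. In the limit, however, they form an ordinary golden-rule term, and all interference between distinct transitions has disappeared.

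Independent scattering of the unbound quarks is the physical picture behind Refs.~\cite{BE2,Akamatsu,Coupled}, and Theorem~\ref{th:1} derives it from the ULE. Compared with Ref.~\cite{Spin}, we omit spin, but we keep recoil and the dipole size to all orders and obtain a closed equation for the continuum.

\section{Quantum corrections}
\label{sec:quantum}

For a pair created at a common point, the term $\mathcal R_n$ cannot be used. The solution of Eq.~\eqref{Bo} then contains an unscattered flux concentrated on $\bY\parallel\bk$, which has no value at $\bY=\bzero$. In this section, we determine what replaces it. This correlated regeneration has been studied numerically, for example in Refs.~\cite{Coupled,Regen}.

Let $\sigma(\bP;\bk,\bk')$ be an octet density matrix per color state, written in the basis $|\bk,\rin\rangle$. We define its capture matrix by
\begin{equation}
\begin{split}
\mathcal C_n[\sigma](\bP)=C_F\int_0^\infty dt\int_{\bq\bk\bk'}&e^{-i(k^2-k'^2)t/M}\sqrt{\Delta^>(-\omega_n,\bq)\,\Delta^>(-\omega_n',\bq)}\\
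&\times A_n^\rin(\bk,\bq)\,\sigma(\bP+\bq;\bk,\bk')\,A_n^\rin(\bk',\bq)^\dagger ,
\end{split}
\label{capture}
\end{equation}
where $\omega_n=\omega_n(\bP,\bk,\bq)$ and $\omega_n'=\omega_n(\bP,\bk',\bq)$. The momentum integrals are performed first. The time integral then converges, as shown in Appendix~\ref{app:B}. Two octet states will occur. The first is the octet part of the initial state, and the second is the state emitted by the dissociating levels:
\begin{align}
\sigma_0&=\frac1{d_o}\sum_a(\Omega_\rin^\dagger\phi)_a(\bP,\bk)\,(\Omega_\rin^\dagger\phi)_a(\bP,\bk')^*,\\
\sigma_F&=\frac1{2N_c}\sum_m\int_{\bq}\sqrt{\Delta^>(\omega_m,\bq)\,\Delta^>(\omega_m',\bq)}\;A_m^\rin(\bk,\bq)^\dagger F_m(\tau,\bX,\bP-\bq)\,A_m^\rin(\bk',\bq).
\end{align}
In the second line, $\omega_m$ and $\omega'_m$ are evaluated at the total momentum $\bP-\bq$, and $F_m$ is the solution of Theorem~\ref{th:1}. Finally, let $\rho^\reg(\tau)=\rho(\tau)-U(\tau)\rho_0U(\tau)^\dagger$ be the contribution of the trajectories with at least one jump.

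\begin{theorem}\label{th:3}
Let $\tau>0$ and $\eps\le1$.
\begin{itemize}
\item[(i)] There is a constant $C(\tau)$ such that, for every density matrix $\rho_0$, in trace norm,
\begin{equation}
\big\|\Pi_n\rho(\tau)\Pi_n-U_n(\tau)\rho_0U_n(\tau)^\dagger\big\|_1\le C(\tau)\,\eps .
\label{errorbound}
\end{equation}
\item[(ii)] For the initial states \eqref{rho0},
\begin{equation}
\lim_{\eps\to0}\eps^{-1}\Tr[\cO_n\rho^\reg(\tau)]=\int_{\bX\bP}u\;b^\dagger F_n^\reg(\tau)\,b,
\end{equation}
where $F_n^\reg$ solves
\begin{equation}
\Big[\partial_\tau+\frac{\bP}{2M}\cdot\nabla_{\bX}\Big]F_n^\reg=-G_nF_n^\reg-F_n^\reg G_n^\dagger+\mathcal C_n[\sigma_F],\qquad
F_n^\reg(0)=\nu_0\,\mathcal C_n[\sigma_0].
\label{Breg}
\end{equation}
\end{itemize}
\end{theorem}

The proof is given in Appendix~\ref{app:B}.

For an initial octet, both $U_n\rho_0$ and $\Pi_nU\rho_0$ vanish. The whole bound-state yield is then $\eps F_n^\reg+o(\eps)$. It is nonzero whenever $\nu_0\neq0$ and $\int_\alpha\|\Pi_nL_\alpha\phi\|^2>0$, so the power of $\eps$ in Eq.~\eqref{errorbound} cannot be improved. For a pair that starts in a level $m$, Eq.~\eqref{boundU} shows that the evolution without jumps populates a level $n\neq m$ only at order $\eps^2$. Equation~\eqref{Breg} therefore also gives the leading transitions between different quarkonium levels.

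The quantum correction of Refs.~\cite{YM2,DG} is the first term of an expansion of the octet Wigner function in $\br$. For uncorrelated pairs, this expansion is natural, since $\nabla_{\br}=\eps\nabla_{\bY}$. For correlated pairs it has no small parameter, because the octet varies on the scale of the bound state during the capture. Equation~\eqref{capture} keeps the full dependence on $\bk\neq\bk'$, and hence all orders of that expansion. Off-diagonal octet elements are also retained in the kernels of Ref.~\cite{Spin}. Here they are eliminated in favor of $F_m$, so that Eq.~\eqref{Breg} is closed.

It should be noted that the ULE is itself derived at leading order in the coupling. Theorem~\ref{th:3} gives the exact coefficient for the ULE. We do not claim that it includes every effect of the same order in QCD, such as the coherent exchange of two gluons.

\section{Conclusions}
\label{sec:concl}

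In this work, we proved that the NRQCD universal Lindblad equation has a kinetic limit at weak damping. The limiting equations include recoil, degenerate levels, unbound singlets and all orders in the dipole size. They conserve probability and satisfy detailed balance. They justify and extend the singlet equation of Ref.~\cite{DG}, and they correct its octet equation.

We also found that the two regeneration mechanisms enter at different orders. Uncorrelated pairs recombine at order $\eps^3$, through the Boltzmann gain term. Correlated pairs regenerate at order $\eps$, through the capture matrix \eqref{capture}. In the weak-damping regime, a transport model should therefore treat the two with different kernels.

Our results concern one pair in a static, homogeneous medium, under assumptions (A) and (B), and at a fixed number of collision times. We obtained a rate of convergence only for the bound-state sector. States whose width is comparable to their binding energy lie outside the limit considered here. Natural next steps are to allow the potential to change as the plasma cools, and to test Eqs.~\eqref{Bb}--\eqref{Bo} and \eqref{Breg} against numerical solutions of the ULE at finite damping.

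\appendix

\section{Propagation of the wave packets}
\label{app:A}

In this appendix, we prove Lemma~\ref{lem:1}. All operators in the asymptotic statements are bounded uniformly in $\eps$, so it is enough to consider a dense set of vectors $\phi$.

\subsection{Oscillating phases}

A nonconstant real polynomial maps an integrable density to an integrable density on the line. By the Riemann--Lebesgue lemma, $W[\Phi]$ therefore tends weakly to zero when $\Phi$ is not constant.

Next, let $x=(\bR,\br)$ and $z=(\bP,\bk)$. For a plane wave we have
\begin{equation}
\big(W[\Phi]^\dagger e^{i\eps\xi\cdot x}W[\Phi]\phi\big)(z)=e^{i[\Phi(z)-\Phi(z-\eps\xi)]/\eps}\,\phi(z-\eps\xi)\ \longrightarrow\ e^{i\xi\cdot\nabla\Phi(z)}\phi(z)
\end{equation}
in $L^2$. By L\'evy's continuity theorem, the expectation values of $W^\dagger u(\eps x)W$ converge to those of $u(\nabla\Phi)$ for every bounded continuous $u$. Applying this to $u$ and to $|u|^2$ shows that the convergence is strong. The matrix element in (i) equals $\langle\phi',W[\Phi-\Phi']\,W[\Phi]^\dagger u\,W[\Phi]\phi\rangle$, and (i) follows.

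If $\Phi$ is separated, its $\bk$-dependent part is not constant. Since $\Pi_b$ has finite rank in the relative variable, $\Pi_bW[\Phi]\phi\simeq0$.

\subsection{Separated packets}

Let $\Phi$ be separated and let $t_0\geq0$ be fixed. Let $\phi$ be a product of Schwartz functions $\chi(\bR)\varphi(\br)$ and a color vector. For any $v\in L^2(\mathbb R^3)$ we claim that
\begin{equation}
\int_{-t_0}^\infty dt\,\big\|v(\br)\,e^{-iH_0t}W[\Phi]\phi\big\|\longrightarrow0 .
\label{cook}
\end{equation}
The center-of-mass factors are unitary and drop out. By the free dispersive estimate, the integrand is proportional to
\begin{equation}
\big\|v(\br+\bY/\eps)\,e^{-i(t+s/\eps)\bp^2/M}\varphi\big\|\le C\|v\|_2\,(1+|t+s/\eps|)^{-3/2}.
\end{equation}
If $s>0$, the integral is $O(\eps^{1/2})$. If $s=0$ and $\bY\neq\bzero$, the integrand tends to zero for each $t$, and dominated convergence applies. This proves Eq.~\eqref{cook}.

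By (A), $V\in L^2$. Duhamel's formula and Eq.~\eqref{cook} then give
\begin{equation}
\sup_{t\geq-t_0}\big\|(e^{-iHt}-e^{-iH_0t})W[\Phi]\phi\big\|\longrightarrow0 ,
\label{free}
\end{equation}
which extends to all $\phi$ by density.

We now prove (iii). We have exactly $e^{i\bq\cdot\bx_j}W[\Phi]=W[\Phi_j]e^{i\bq\cdot\bx_j}$, and $\Phi_j$ is again separated. Hence Eq.~\eqref{free} allows us to replace $H$ by $H_0$ in $n_\alpha(v)W[\Phi]\phi$ and in $n_\alpha(v)^\dagger n_\alpha(v')W[\Phi]\phi$, at fixed $v$, $v'$ and $\alpha$. By (B) and dominated convergence, the same replacement can be made in $L_\alpha$ and in $G$. For $L_\alpha$, the time integral then gives $\sum_jW[\Phi_j]L_{\alpha j}\phi$.

For $G$, the terms that refer to a single particle give $W[\Phi]G_\infty\phi$. The two mixed terms have the form
\begin{equation}
\int_{\bq}W[\Phi(\bP,\bk\pm\bq)]\,\phi_{\bq},\qquad \int_{\bq}\|\phi_{\bq}\|<\infty ,
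\end{equation}
with $\phi_{\bq}$ independent of $\eps$. The squared norm of such a term is a double integral over $\bq$ and $\bq'$. Since $s>0$, the two phases differ by a nonconstant function whenever $\bq\neq\bq'$. The squared norm thus tends to zero, which proves (iii).

To prove Eq.~\eqref{flight}, set $J=1$ if $\Phi$ is separated, and $J=\Omega_\rout$ if $\Phi$ depends on $\bP$ only. In both cases, for $\tau'>0$ and any fixed $\phi$,
\begin{equation}
e^{-iH\tau'/\eps}W[\Phi]J\phi\simeq W[\Phi+\tau'\cE]\phi .
\label{J}
\end{equation}
This follows from Eq.~\eqref{free} in the first case, and from the definition of $\Omega_\rout$ in the second. Let $\psi(\tau')=e^{-iH\tau'/\eps}W[\Phi]Je^{-\tau'G_\infty}\phi$. Duhamel's formula reads
\begin{equation}
\psi(\tau)-U(\tau)\psi(0)=\int_0^\tau d\tau'\,U(\tau-\tau')\Big[G\psi(\tau')-e^{-iH\tau'/\eps}W[\Phi]JG_\infty e^{-\tau'G_\infty}\phi\Big].
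\end{equation}
By Eq.~\eqref{J} and (iii), both terms in the bracket are $\simeq W[\Phi+\tau'\cE]G_\infty e^{-\tau'G_\infty}\phi$ for each $\tau'>0$. The integral therefore tends to zero. Applying Eq.~\eqref{J} to $\psi(\tau)$ completes the proof of (ii).

The dispersive estimate holds for both signs of the time, and $n_{(\bq,a)}^\dagger=n_{(-\bq,a)}$. The same argument with the time direction reversed thus proves the statements for the adjoints.

\subsection{Bound states}

Let $Z_n=(h-E_n)^{-1}(1-\Pi_n)$, which has norm $1/\delta_n$, and set $\tilde U(\tau)=(1+i\eps Z_nG)U_n(\tau)$. All the operators involved commute with $\bP$. Using $(G-G_n)\Pi_n=(1-\Pi_n)G\Pi_n$, we find
\begin{equation}
\Big(\partial_\tau+\frac{i}{\eps}H+G\Big)\tilde U=i\eps\,(GZ_nG-Z_nGG_n)\,U_n .
\end{equation}
Since $U$ and $U_n$ are contractions, $\|\tilde U(\tau)-U(\tau)\tilde U(0)\|\le2\eps\bar\Gamma^2\tau/\delta_n$. Removing the factor $1+i\eps Z_nG$ at the times $0$ and $\tau$ adds at most $2\eps\bar\Gamma/\delta_n$. This gives the first bound in Eq.~\eqref{boundU}. The second follows by applying the same argument to $U^\dagger$.

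\section{Computation of the quantum correction}
\label{app:B}

In this appendix, we prove Theorem~\ref{th:3}.

\subsection{The time available for capture}

We use the following theorem of Goldberg~\cite{Goldberg}. Suppose that $V\in L^{p}(\mathbb R^3)\cap L^{p'}(\mathbb R^3)$ for some $p<3/2<p'$, and that zero is neither an eigenvalue nor a resonance of $-\nabla^2+V$. Then the propagator, restricted to the absolutely continuous subspace, maps $L^1$ to $L^\infty$ with norm $O(|t|^{-3/2})$.

The theorem applies to $h_o$. Indeed, $V_o\in L^1\cap L^2$. A zero-energy eigenfunction or resonance would decay at least as $1/r$, and would satisfy $\int(|\nabla\psi|^2/M+V_o|\psi|^2)=0$. This forces $\psi=0$, because $V_o\geq0$.

With $\theta=(1+r^2)^{-1}$, we obtain $\|\theta e^{-ih_ot}\theta\|\le C(1+|t|)^{-3/2}$, which is integrable in $t$. Consider the map $\psi\mapsto\theta e^{-ih_ot}\psi$ into square-integrable functions of time. Its product with its adjoint is a convolution with this kernel, and is bounded by Young's inequality. This gives the smoothing estimate~\cite{Kato}
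\begin{equation}
\int_{-\infty}^\infty dt\,\|\theta\,e^{-iHt}\Pi_o\psi\|^2\le C\|\psi\|^2 .
\label{smooth}
\end{equation}

\begin{lemma}\label{lem:2}
The seminorm defined by $N(\psi)^2=\int_0^\infty dt\int_\alpha\|\Pi_bL_\alpha e^{-iHt}\psi\|^2$ satisfies $N(\psi)\le C\|\psi\|$. It vanishes on singlets. Moreover, $N(W[\Phi]\phi)\to0$ for every separated phase $\Phi$.
\end{lemma}

\begin{proof}
We have $\Pi_bn_\alpha=\Pi_bn_\alpha\Pi_o$. The operator $n_\alpha$ commutes with $\theta$, and $\Pi_b\theta^{-1}$ is bounded. Hence $\|\Pi_bn_\alpha\psi\|\le C\|\theta\Pi_o\psi\|$. By Eq.~\eqref{LG} and the Cauchy--Schwarz inequality,
\begin{equation}
N(\psi)^2\le C\int_{\bq}\bar g(\bq)\int dv\,|g(-v,\bq)|\int_v^\infty dt\,\|\theta\,e^{-iHt}\Pi_o\psi\|^2 .
\end{equation}
The first two claims follow from Eq.~\eqref{smooth} and (B).

For the third, it suffices by dominated convergence to show that the innermost integral tends to zero at fixed $v$. By Eqs.~\eqref{free} and \eqref{smooth}, we may take $v=0$ and assume that $\phi$ is a product as in Eq.~\eqref{cook}. For $\psi=W[\Phi]\phi$, Duhamel's formula and Eq.~\eqref{smooth} give
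\begin{equation}
\|\theta e^{-iHt}\Pi_o\psi\|_{L^2(t>0)}\le\|\theta e^{-iH_0t}\psi\|_{L^2(t>0)}+C\int_0^\infty dt\,\|Ve^{-iH_0t}\psi\| .
\end{equation}
Both terms tend to zero by Eq.~\eqref{cook}; for the first we also use $\|\theta e^{-iH_0t}\psi\|\le\|\phi\|$.
\end{proof}

\subsection{The error bound}

We use two forms of Duhamel's formula,
\begin{align}
\rho^\reg(\tau)&=\int_0^\tau d\tau'\,U(\tau-\tau')\,\mathcal J\rho(\tau')\,U(\tau-\tau')^\dagger,\label{D1}\\
\rho(\tau')&=e^{-iH\tau'/\eps}\rho_0\,e^{iH\tau'/\eps}+\int_0^{\tau'}d\tau''\,e^{-iH(\tau'-\tau'')/\eps}\,\mathcal D\rho(\tau'')\,e^{iH(\tau'-\tau'')/\eps}.\label{D2}
\end{align}
Since $\|\mathcal D\rho\|_1\le3\bar\Gamma$, Eq.~\eqref{D2} and Lemma~\ref{lem:2} give
\begin{equation}
\int_0^\tau d\tau'\,\Tr[\Pi_b\,\mathcal J\rho(\tau')]\le C\eps\,(1+3\bar\Gamma\tau).
\label{flux}
\end{equation}
We now insert $\Pi_nU=U_n+O(\eps)$ into Eq.~\eqref{D1}. The term quadratic in the error is $O(\eps^2)$. Since $\mathcal J\rho\geq0$, the Cauchy--Schwarz inequality and Eq.~\eqref{flux} bound the linear terms by $O(\eps\cdot\eps^{1/2})$. Thus, in trace norm and uniformly in $\rho_0$,
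\begin{equation}
\Pi_n\rho^\reg(\tau)\Pi_n=\int_0^\tau d\tau'\,U_n(\tau-\tau')\,\mathcal J\rho(\tau')\,U_n(\tau-\tau')^\dagger+O(\eps^{3/2}).
\label{regn}
\end{equation}
The integral is $O(\eps)$ by Eq.~\eqref{flux}. In addition, $\Pi_nU\rho_0U^\dagger\Pi_n=U_n\rho_0U_n^\dagger+O(\eps)$ by Eq.~\eqref{boundU}. This proves (i).

\subsection{The coefficient}

For $\lambda>0$, define
\begin{equation}
B_\lambda=\int_0^{\lambda/\eps}dt\int_\alpha e^{iHt}L_\alpha^\dagger\,U_n(\lambda-\eps t)^\dagger\,\cO_n\,U_n(\lambda-\eps t)\,L_\alpha e^{-iHt}.
\end{equation}
This operator satisfies $|\langle\psi',B_\lambda\psi\rangle|\le\|\cO_n\|N(\psi')N(\psi)$. Inserting Eq.~\eqref{D2} into Eq.~\eqref{regn} gives
\begin{equation}
\eps^{-1}\Tr[\cO_n\rho^\reg(\tau)]=\Tr[B_\tau\rho_0]+\int_0^\tau d\tau''\,\Tr[B_{\tau-\tau''}\,\mathcal D\rho(\tau'')]+O(\eps^{1/2}).
\label{main3}
\end{equation}
By Lemma~\ref{lem:2}, only the part $\nu_0$ of the initial state contributes to the first term.

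In the second term we expand $\rho(\tau'')$ in trajectories. By the proof of Theorem~\ref{th:1}, each trajectory vector $\psi$ is asymptotically a finite sum of packets with $s>0$. The only addition is the singlet $\psi_b=\sum_mU_m(\tau'')\phi_{\bX\bzero}$, which occurs for $\ell=0$ and $\bY=\bzero$. Hence $N(\psi)\to0$, and the two terms of $\mathcal D$ that contain $G$ drop out. By Lemma~\ref{lem:1}(iii), $L_\alpha$ maps packets with $s>0$ to packets of the same kind. The only surviving contribution is therefore $\int_\alpha\langle L_\alpha\psi_b,B_{\tau-\tau''}L_\alpha\psi_b\rangle$.

Both remaining contributions are matrix elements of $B_\lambda$ between vectors $W[\Phi]\chi$ and $W[\Phi]\chi'$. Here $\Phi$ depends on $\bP$ only, and $\chi$ and $\chi'$ are independent of $\eps$. In the second contribution there is an extra factor $e^{i\tau''(E_{m'}-E_m)/\eps}$. At fixed $t$ and $\alpha$, we have the exact identity
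\begin{equation}
U_n(\lambda-\eps t)L_\alpha e^{-iHt}W[\Phi]\chi=W[\Phi(\bP-\bq)+\lambda\cE_n]\,e^{it\cE_n}\,e^{-(\lambda-\eps t)G_n}\,\Pi_nL_\alpha e^{-iHt}\chi .
\end{equation}
The integrand of the matrix element is bounded by $\|\cO_n\|\,\|\Pi_bL_\alpha e^{-iHt}\chi'\|\,\|\Pi_bL_\alpha e^{-iHt}\chi\|$, which is integrable by Lemma~\ref{lem:2}. We may thus take the limit under the integral. The terms with $m\neq m'$ then vanish upon integration over $\tau''$. For the others, $\chi'=\chi$ and Lemma~\ref{lem:1}(i) gives
\begin{equation}
\int_0^\infty dt\int_\alpha\int_{\bP}u\Big(\nabla\Phi(\bP-\bq)+\frac{\lambda\bP}{2M}\Big)\,\Big|b^\dagger e^{-\lambda G_n}\big(\Pi_nL_\alpha e^{-iHt}\chi\big)(\bP)\Big|^2 .
\end{equation}
This describes a capture at the macroscopic position $\nabla\Phi$, followed by propagation with Eq.~\eqref{Bb} during the time $\lambda$.

Finally, we expand $\chi$ in the states $|\bk,\rin\rangle$ and rename $\bq\to-\bq$. The weight of the capture then becomes Eq.~\eqref{capture}. For $\chi=\phi$, the octet matrix is $\sigma_0$. For $\chi=L_{\alpha'}e^{-\tau''G_m}\Pi_m\phi$, summed over $\alpha'$ and $m$ and integrated against $\nu_0$, Eq.~\eqref{vertex} gives $\sigma_F(\tau'')$. The limit of Eq.~\eqref{main3} is therefore Duhamel's formula for Eq.~\eqref{Breg}, which proves (ii).

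\end{document}
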